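\documentclass{article}

\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}\newtheorem{Theorem}{Theorem}
\theoremstyle{plain}\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{plain}\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}\newtheorem{Remark}[Theorem]{Remark}

\def\tenk{\otimes_k}
\def\Br{\mathrm{Br}}
\def\Ess{\mathrm{Ess}}
\def\res{\mathrm{res}}

\title{Detecting Hochschild cohomology of block algebras on Brauer pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Kessar and Linckelmann which
bounds the dimension of $HH^n(B)$, for a $p$-block $B$ of a finite
group, in terms of $n$ and the defect of $B$. Shapiro's lemma yields
an embedding of $HH^n(B)$ into a sum of spaces
$H^n(Q;k)\tenk Z(kC_G(Q)e)$ indexed by Brauer pairs, and this reduces
the theorem in one step to that of Brauer and Feit.
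\end{abstract}

Throughout, $k$ is an algebraically closed field of prime
characteristic $p$. A {\it block algebra} of a finite group $G$ is an
algebra $B=kGb$, where $b$ is a primitive idempotent of $Z(kG)$. Its
{\it defect groups} are the $p$-subgroups of $G$ which are maximal
subject to centralising some element in the support of $b$. They are
conjugate in $G$, and if their order is $p^d$, then $B$ is said to have
{\it defect} $d$. Brauer and Feit \cite{BrFe} proved that the number of
ordinary irreducible characters of $B$ is at most
$\frac{1}{4}p^{2d}+1$. That number is the dimension of $Z(B)$, and so
\begin{equation} \label{BF}
\dim_k(Z(B))\leq p^{2d}.
\end{equation}
Motivated by Donovan's conjecture, Kessar and Linckelmann
\cite[Theorem 1]{KeLi} extended this from $Z(B)=HH^0(B)$ to all degrees:
they showed that $\dim_k(HH^n(B))\leq f(n,d)$ for a function $f$ which
is independent of $G$ and $B$. The aim of this note is to give a simpler
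proof of their theorem, in the following explicit form.

\begin{Theorem} \label{main}
Let $G$ be a finite group and $B$ a block algebra of $kG$ of defect $d$.
Then, for every integer $n\geq 0$,
$$\dim_k(HH^n(B))\leq p^{d(n+d+2)}.$$
\end{Theorem}

The proof in \cite{KeLi} splits off blocks of centralisers as direct
summands of $B$, shows by induction over $p$-subgroups that $HH^n(B)$
is spanned by transfers from these summands, and then argues by
induction on $d$, using the Lyndon--Hochschild--Serre spectral sequence
to pass to central quotients. We keep from \cite{KeLi} the idea of
summing over Brauer pairs and the appeal to (\ref{BF}), but we use
restriction in place of transfer. The splitting, the two inductions,
the spectral sequence and the central quotients then become unnecessary.
An earlier reduction to local subgroups is the alternating sum formula
of K\"ulshammer and Robinson \cite{KuRo}. The existence of $f$ is also a
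consequence of Donovan's conjecture, a proof of which, by way of
quasisimple groups, has been announced in \cite{OAI}. Neither of these
two results is used here.

The ingredients of our argument have precedents. Pakianathan and
Witherspoon \cite{PaWi} combine restriction with Brauer maps and Brauer
pairs in order to stratify the variety of $HH^*(B)$; there nilpotent
classes may be discarded, whereas we have to detect every class.
Passing to a smallest subgroup on which a class is nonzero is a
standard device for cohomology and for Mackey functors (compare
\cite{Webb}), and the role of centralisers in the cohomology of
$p$-permutation modules is known from work of Symonds \cite{Sym}.

\begin{Remark}
The bound in theorem \ref{main} is chosen for its simple shape. If $P$
is a defect group of $B$, then the proof gives
$$\dim_k(HH^n(B))\leq p^{2d}\sum_{Q\leq P}\dim_k(H^n(Q;k)),$$
and a further refinement is given in remark \ref{essential}.
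\end{Remark}

Let $G$ be a finite group and $B=kGb$ a block algebra with defect group
$P$. We let $G$ act on $kG$ by conjugation, writing ${}^ga=gag^{-1}$.
Then $HH^n(B)\cong H^n(G;B)$; see \cite[(3.2)]{SiWi}. Multiplication by
$b$ projects the $kG$-module $kG$ onto its direct summand $B$, so we may
identify
$$HH^n(B)=\{\zeta\in H^n(G;kG)\ |\ b\zeta=\zeta\}.$$
For a $p$-subgroup $Q$ of $G$, let $\pi_Q: kG\to kC_G(Q)$ be the linear
map which fixes the elements of $C_G(Q)$ and sends all other elements of
$G$ to zero. Clearly
$$\pi_Q(ac)=\pi_Q(a)c \quad\mbox{and}\quad
{}^g(\pi_Q(a))=\pi_{{}^gQ}({}^ga)$$
for $a\in kG$, $c\in kC_G(Q)$ and $g\in G$. In particular, $\pi_Q$ is a
$kQ$-homomorphism onto a module on which $Q$ acts trivially. For
$\zeta\in H^n(G;kG)$ we may therefore set
$$\zeta_Q=(\pi_Q)_*(\res^G_Q(\zeta))\ \in\
H^n(Q;kC_G(Q))=H^n(Q;k)\tenk kC_G(Q).$$

On the $Q$-fixed points of $kG$, the map $\pi_Q$ is an algebra
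homomorphism, the {\it Brauer homomorphism} $\Br_Q$. Thus the defect
groups of $B$ are the maximal $p$-subgroups $Q$ with $\Br_Q(b)\neq 0$.
The element $\Br_Q(b)$ is a possibly empty sum of block idempotents $e$
of $kC_G(Q)$, and the pairs $(Q,e)$ arising in this way are the
{\it $B$-Brauer pairs}. We need one fact about them, due to Alperin and
Brou\'e \cite{AlBr} (see also \cite[\S 40]{Thev}): one can choose a
$B$-Brauer pair $(Q,e_Q)$ for each subgroup $Q$ of $P$ in such a way that
every $B$-Brauer pair is $G$-conjugate to a chosen one. Indeed, the pairs
contained in a maximal pair $(P,e_P)$ have this property. We fix such a
choice.

\begin{Proposition} \label{embedding}
With the notation above, for every $n\geq 0$ the assignment
$\zeta\mapsto(\zeta_Qe_Q)_{Q\leq P}$ is an injective linear map
$$HH^n(B)\longrightarrow
\bigoplus_{Q\leq P}\ H^n(Q;k)\tenk Z(kC_G(Q)e_Q).$$
\end{Proposition}

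The proof rests on the following consequence of Shapiro's lemma.

\begin{Lemma} \label{fixed}
Let $Q$ be a finite group and $X$ a finite $Q$-set with fixed point set
$X^Q$. If $\eta\in H^n(Q;kX)$ restricts to zero on every proper subgroup
of $Q$, then $\eta$ is represented by a cocycle with values in $k[X^Q]$.
\end{Lemma}

\begin{proof}
We have $H^n(Q;kX)=\bigoplus_Y H^n(Q;kY)$, where $Y$ runs over the orbits
of $Q$ on $X$, and each component $\eta_Y$ of $\eta$ restricts to zero on
every proper subgroup. Let $y\in Y$ have stabiliser $R$. Shapiro's lemma
\cite[I, \S 2.5, Proposition 10]{Serre} says that the composite
$$H^n(Q;kY)\longrightarrow H^n(R;kY)\longrightarrow H^n(R;k)$$
of restriction with the map taking the coefficient of $y$ is an
isomorphism. Hence $\eta_Y=0$ unless $R=Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{embedding}]
Let $\zeta\in HH^n(B)$. Conjugation by $g\in G$ is the identity on
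$H^n(G;kG)$, by \cite[III.8.3]{Brown}, and hence
\begin{equation} \label{conj}
{}^g(\zeta_Q)=\zeta_{{}^gQ}
\end{equation}
for any $p$-subgroup $Q$ of $G$. An element of $C_G(Q)$ acts on
$H^n(Q;k)\tenk kC_G(Q)$ through the second factor only. Thus (\ref{conj})
shows that $\zeta_Q$ belongs to $H^n(Q;k)\tenk Z(kC_G(Q))$, so the map
has the stated target.

Suppose that $\zeta\neq 0$. Restriction to a Sylow $p$-subgroup is
injective \cite[III.10.3]{Brown}, so we can choose a $p$-subgroup $Q$ of
$G$ of least order such that $\eta=\res^G_Q(\zeta)$ is nonzero. By lemma
\ref{fixed}, applied to the conjugation action of $Q$ on $X=G$, the
class $\eta$ is represented by a cocycle $u$ with values in $kC_G(Q)$.
Then $\pi_Q(u)=u$ represents $\zeta_Q$, and since $u$ is not a coboundary
we have $\zeta_Q\neq 0$. As $b\eta=\eta$, the cocycle $bu$ also
represents $\eta$, and so $\pi_Q(bu)=\Br_Q(b)u$ also represents
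$\zeta_Q$. Therefore
$$\zeta_Q\Br_Q(b)=\zeta_Q\neq 0.$$
It follows that $\zeta_Qe\neq 0$ for some $B$-Brauer pair $(Q,e)$. By
(\ref{conj}) the same holds for every $G$-conjugate of this pair, and
hence for one of the chosen pairs.
\end{proof}

In order to apply (\ref{BF}) to the centres in proposition
\ref{embedding}, we recall a standard fact, together with its proof.

\begin{Lemma} \label{defect}
If $B$ has defect $d$ and $(Q,e)$ is a $B$-Brauer pair, then the block
algebra $kC_G(Q)e$ has defect at most $d$.
\end{Lemma}

\begin{proof}
Let $D\leq C_G(Q)$ be a defect group of $kC_G(Q)e$. Applying $\Br_D$ to
the equation $\Br_Q(b)e=e$ gives $\Br_{QD}(b)\Br_D(e)=\Br_D(e)\neq 0$.
Thus $\Br_{QD}(b)\neq 0$, so the $p$-group $QD$ is contained in a defect
group of $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By lemma \ref{defect} and (\ref{BF}), each centre $Z(kC_G(Q)e_Q)$ has
dimension at most $p^{2d}$. Each space $H^n(Q;k)$ is a subquotient of the
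space of functions $Q^n\to k$, so has dimension at most $p^{dn}$. Every
subgroup of $P$ is generated by a $d$-tuple of elements of $P$, so there
are at most $p^{d^2}$ subgroups. Proposition \ref{embedding} now yields
$\dim_k(HH^n(B))\leq p^{d^2}\cdot p^{dn}\cdot p^{2d}$.
\end{proof}

\begin{Remark} \label{essential}
The same argument gives a sharper inequality. Denote by $\Ess^n(Q)$ the
space of classes in $H^n(Q;k)$ which restrict to zero on all proper
subgroups of $Q$. Let $(Q_1,e_1),\dots,(Q_m,e_m)$ represent the
$G$-conjugacy classes of $B$-Brauer pairs, numbered so that
$|Q_1|\leq\cdots\leq|Q_m|$. Then
$$\dim_k(HH^n(B))\leq
\sum_{i=1}^m\ \dim_k(\Ess^n(Q_i))\cdot\dim_k(Z(kC_G(Q_i)e_i)).$$
To see this, let $V_i$ consist of the $\zeta\in HH^n(B)$ with
$\zeta_{Q_j}e_j=0$ for all $j<i$. The proof of proposition
\ref{embedding} shows that if $\zeta$ has nonzero restriction to a
$p$-subgroup $R$, then $\zeta_{Q_j}e_j\neq 0$ for some $j$ with
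$|Q_j|\leq|R|$. Hence $V_{m+1}=\{0\}$, and any $\zeta\in V_i$ restricts to
zero on the proper subgroups of $Q_i$. So does $\zeta_{Q_i}e_i$, because
restriction commutes with maps of coefficients. Thus $V_i/V_{i+1}$ embeds
in $\Ess^n(Q_i)\tenk Z(kC_G(Q_i)e_i)$, which proves the inequality.

For $n=0$ only the trivial subgroup contributes, and equality holds. For
$n=1$ we have $H^1(Q;k)=\mathrm{Hom}(Q,k)$, and a noncyclic group is the
union of its proper subgroups. So only the nontrivial cyclic subgroups
$Q$ contribute, each with $\dim_k(\Ess^1(Q))=1$. There are fewer than
$p^d$ of these in $P$, whence $\dim_k(HH^1(B))<p^{3d}$.
\end{Remark}

\bigskip

\end{document}
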